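\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title{Noise stability in bi-free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

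\begin{abstract}
In this paper, we study how strongly a left event and a right event of a bi-free Gaussian family can be correlated. We prove the bi-free analogue of Borell's inequality, according to which parallel half-spaces are extremal, in two regimes: for events of arbitrary probability when the correlation is below a universal constant, and for small events at every correlation in $(0,1)$. For two events of the same probability, the inequality is shown to hold at every positive correlation once the noise is slowed by a universal factor. All constants are independent of the number of variables. Furthermore, a Majority is Stablest theorem for bi-free products is deduced, and the inequality is shown to fail with amalgamation.
\end{abstract}

\maketitle

\section{Introduction}

Bi-free independence was introduced by Voiculescu in \cite{V2014} to treat the left and right actions of algebras on a free product together. Its central limits are the bi-free Gaussian families, and the central limit theorem was extended to two-state systems with amalgamation by Gu and Skoufranis in \cite{GS2016}. These results compute joint moments. They leave open a basic question about the dependence between the two faces: how large can the correlation between a left event and a right event be?

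For classical Gaussian vectors the answer is Borell's inequality \cite{B1985} (see also \cite{MN2015}), which states that parallel half-spaces are extremal in every dimension. It implies the Gaussian isoperimetric inequality and underlies the Majority is Stablest theorem \cite{MOO2010, M2010}. In free probability, the closest earlier results are Biane's hypercontractivity \cite{B1997}, Bo\.zejko's ultracontractivity \cite{B1999}, and Shlyakhtenko's recent free analogue of Bobkov's inequality \cite{S2026}. The usual proofs of Borell's inequality rely on symmetrization or on pointwise calculus, neither of which is directly available for non-commuting variables.

Our goal is a bi-free form of Borell's inequality. Let $(\M, \tau)$ be the von Neumann algebra of a free semicircular system and let $T_\rho$, $0 < \rho < 1$, be the free Ornstein--Uhlenbeck operator. In a bi-free Gaussian family with correlation $\rho$, the joint probability of a left event $a$ and a right event $b$ is $\tau(aT_\rho(b))$. Let $\Lambda_\rho(\alpha, \beta)$ be its value on parallel half-spaces of traces $\alpha$ and $\beta$. We prove that all $0 \leq a, b \leq 1$ of traces $\alpha$ and $\beta$ satisfy
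\begin{equation}\label{Borell}
\tau(aT_\rho(b)) \leq \Lambda_\rho(\alpha, \beta)
\end{equation}
provided that either $\rho \leq \rho_0$ or $\alpha, \beta \leq \alpha_0(\rho)$. If $\alpha = \beta$, then with no restriction on $\rho$ or $\alpha$ we prove that
\begin{equation}\label{SlowBorell}
\tau(aT_\rho(b)) \leq \Lambda_{\rho^\kappa}(\alpha, \alpha).
\end{equation}
Here $\rho_0, \kappa > 0$ are universal and $\alpha_0(\rho) > 0$ depends only on $\rho$. We expect \eqref{Borell} to hold for all values of the parameters, but we have not been able to prove this.

Six sections follow this introduction. Section \ref{sec:prelims} recalls bi-free Gaussian families and the free difference quotient, and settles the case of one variable.

Section \ref{sec:critical} studies critical pairs for the variational problem. Theorem \ref{Rigidity} shows that a critical pair which is close to a pair of increasing functions of one variable depends on exactly one variable. The idea that directional derivatives are eigenvectors of the linearized problem comes from classical Gaussian isoperimetry (see \cite{BBJ2017, H2021}). Here the derivatives are commutators with right annihilation operators. Section \ref{sec:Borell} deduces \eqref{Borell} in the two regimes above (see Theorem \ref{Exact}).

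Section \ref{sec:det} expresses the trace of certain elements, modulo the integers, through a determinant built from the right face (see Proposition \ref{Determinant}). Section \ref{sec:all} applies this formula at every scale. The result is that a projection of trace $\alpha \leq 1/2$ loses mass at least of order $t\alpha^{2/3}\log(\alpha^{1/3}/t)$ in time $t$, which is the order for a half-space (see Theorem \ref{Sensitivity}). Inequality \eqref{SlowBorell} follows (see Theorem \ref{Slow}). Example \ref{Amalgamation} shows that both statements fail with amalgamation over $M_2(\bC)$.

Finally, Section \ref{sec:limit} transfers these inequalities to bi-free products of finite probability spaces (see Theorem \ref{Majority}).

\section{Preliminaries}\label{sec:prelims}

In this section, we fix notation and collect some standard facts. See \cite{VDN1992, V2014} for background.

\subsection{Bi-free Gaussian families}

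Fix $n \geq 1$. Let $\F$ be the full Fock space over $\bC^n$, with orthonormal basis $\{e_w\}$ indexed by the words in $\{1, \dots, n\}$ and vacuum $\Omega = e_\emptyset$. For $h \in \bR^n$, let $\ell(h)$ and $r(h)$ be the left and right creation operators and let $S(h) = \ell(h) + \ell(h)^*$. Write $\ell_i$, $r_i$, and $S_i$ when $h = e_i$. The vacuum state $\tau$ is a faithful trace on $\M = W^*(S_1, \dots, S_n)$, and $r(h) + r(h)^*$ commutes with $\M$. Each $S_i$ has the semicircle law $\sigma$ on $[-2, 2]$, whose orthonormal polynomials are the Chebyshev polynomials $U_k$. Let $\bE$ be the trace-preserving conditional expectation onto $W^*(S_1)$.

Let $\overline{v}$ denote the reversal of a word $v$, and let $\ell_u = \ell_{u_1}\cdots\ell_{u_j}$. The element of $\M$ sending $\Omega$ to $e_w$ is
\begin{equation}\label{Wick}
W(w) = \sum_{w = uv}\ell_u(\ell_{\overline{v}})^*.
\end{equation}
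For $x \in \M$, put $\widehat{x}(w) = \langle x\Omega, e_w\rangle$ and $x_k = \sum_{|w| = k}\widehat{x}(w)W(w)$.

A contraction $C$ between real Hilbert spaces induces a unital, trace-preserving, completely positive map $\Gamma(C)$ between the associated algebras. It acts as $C^{\otimes k}$ on tensors of length $k$, and it is a homomorphism if $C$ is an isometry. Let $T_\rho = \Gamma(\rho I)$, and let $P_\rho$ be the operator on $\F$ with $P_\rho e_w = \rho^{|w|}e_w$. Thus $T_\rho(x)\Omega = P_\rho x\Omega$.

On the Fock space over $\bC^n \oplus \bC^n$, put $f_i = \rho e_i \oplus \sqrt{1 - \rho^2}\,e_i$. The pairs $(S(e_i \oplus 0), r(f_i) + r(f_i)^*)$ are bi-free and form the \emph{bi-free Gaussian family with correlation $\rho$}. Its left and right algebras commute and are copies of $\M$ and $\M^{\mathrm{op}}$. The vacuum expectation of the product of a left element $a$ and a right element $b$ is $\tau(aT_\rho(b))$.

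\begin{defn}
For $\alpha \in [0, 1]$, let $\K_\alpha = \{a \in \M \mid 0 \leq a \leq 1, \tau(a) = \alpha\}$. The \emph{half-space} $\chi_\alpha \in \K_\alpha$ is the spectral projection of $S_1$ for the interval $[c, 2]$ of measure $\alpha$. Define
\[\Lambda_\rho(\alpha, \beta) = \tau(\chi_\alpha T_\rho(\chi_\beta)) \qand \Sigma_\rho(\alpha, \beta) = \sup_{n \geq 1}\,\sup_{a \in \K_\alpha,\, b \in \K_\beta}\tau(aT_\rho(b)).\]
\end{defn}

By martingale convergence, allowing infinitely many variables does not change $\Sigma_\rho$. If $c = 2\cos\vartheta$, then
\begin{equation}\label{Coefficients}
\Lambda_\rho(\alpha, \beta) = \sum_{k \geq 0}\rho^k\gamma_k(\alpha)\gamma_k(\beta), \quad\text{where}\quad \gamma_k(\alpha) = \int_c^2U_k\,d\sigma = \frac{2}{\pi}\int_0^\vartheta\sin((k + 1)s)\sin(s)\,ds.
\end{equation}

If $u$ and $v$ range over words of fixed lengths, then $\|\sum c_{u, v}\ell_uX\ell_v^*\| \leq (\sum|c_{u, v}|^2)^{1/2}\|X\|$, since the $\ell_u$ are isometries with orthogonal ranges. Hence \eqref{Wick} gives the Haagerup--Bo\.zejko inequality and its dual,
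\begin{equation}\label{Haagerup}
\|x_k\| \leq (k + 1)\|x_k\|_2 \qand \|x_k\|_2 \leq (k + 1)\|x\|_1.
\end{equation}
Taking $X = P_\rho$ gives, in the same way,
\begin{equation}\label{Smoothing}
\|P_\rho^{1/2}xP_\rho^{1/2}\| \leq \sum_{k \geq 0}(k + 1)\rho^{k/2}\|x_k\|_2.
\end{equation}

For self-adjoint $x$ and $y$ in a tracial von Neumann algebra, there is a probability measure $\nu$ on $\bR^2$ with $\tau(f(x)g(y)) = \int f \otimes g\,d\nu$. In particular, $\|f(x) - f(y)\|_2 \leq \|x - y\|_2$ whenever $f$ is $1$-Lipschitz.

\subsection{Hankel operators and derivatives}

For $x \in \M$ and $h \in \bR^n$, define operators on $\F$ by
\[\pi(x) = \sum_{i = 1}^nr_ixr_i^*, \quad H(x) = x - \pi(x), \qand \partial_hx = [r(h)^*, x] = r(h)^*H(x).\]
Then $\pi$ is a non-unital $*$-homomorphism, and $\partial_i = \partial_{e_i}$ is the free difference quotient (see \cite{V1998, M2021}). Since $r(h) + r(h)^*$ commutes with $x$, the operator $\partial_hx$ is self-adjoint whenever $x$ is.

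The operator $\ell_u\ell_v^* - \sum_ir_i\ell_u\ell_v^*r_i^*$ sends $e_v$ to $e_u$ and annihilates the other basis vectors. By \eqref{Wick} and weak$^*$ continuity,
\begin{equation}\label{Entries}
\langle H(x)e_{\overline{v}}, e_u\rangle = \widehat{x}(uv) \qand \langle(\partial_ix)e_{\overline{v}}, e_u\rangle = \widehat{x}(uiv).
\end{equation}
Consequently,
\begin{equation}\label{Energy}
\|H(x)\|_\HS^2 = \|x\|_2^2 + \sum_i\|\partial_ix\|_\HS^2 = \sum_{k \geq 0}(k + 1)\|x_k\|_2^2 \qand \partial_hT_\rho(x) = \rho P_\rho(\partial_hx)P_\rho.
\end{equation}

Let $\M \otimes \M^{\mathrm{op}}$ act on the Hilbert--Schmidt operators $\HS(\F)$ by $(x \otimes y)K = xKy$. For a $C^1$ function $f$, let $\Delta f(s, t) = (f(s) - f(t))/(s - t)$. If $x = x^*$ and $\partial_hx \in \HS(\F)$, then
\begin{equation}\label{Chain}
\partial_hf(x) = \Delta f(x \otimes 1, 1 \otimes x)\,\partial_hx.
\end{equation}
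This is the Leibniz rule if $f$ is a polynomial, and follows by approximation in $C^1$ in general.

\subsection{The case of one variable}

\begin{lem}\label{OneVariable}
On $L^2(\sigma)$, the operator $T_\rho$ has an integral kernel with values between $m_\rho = (1 - \rho)/(1 + \rho)^3$ and $M_\rho = (1 + \rho)/(1 - \rho)^3$. Moreover, \eqref{Borell} holds for all $\rho$, $\alpha$, and $\beta$ if $a, b \in W^*(S(h))$ for some unit vector $h$.
\end{lem}

\begin{proof}
If $x$ is uniform on the unit sphere of $\bR^4$, then $2x_1$ has law $\sigma$ and $U_k(2x_1)$ is a spherical harmonic of degree $k$. Thus $T_\rho$ is the restriction to functions of $x_1$ of the Poisson operator, whose kernel is $(1 - \rho^2)(1 - 2\rho\langle x, y\rangle + \rho^2)^{-2}$. This proves the first claim.

For the second, maximizing in $a$ and then in $b$ reduces us to indicator functions. The spherical rearrangement inequality \cite{BT1976} states that the integral of an increasing function of $\langle x, y\rangle$ over a product of two sets of given measures is largest for concentric caps. These caps correspond to $\chi_\alpha$ and $\chi_\beta$.
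\end{proof}

\section{Rigidity of critical pairs}\label{sec:critical}

In this section, we regularize the variational problem and show that its nearly one-dimensional solutions are exactly one-dimensional.

\subsection{Critical pairs}

\begin{defn}
A pair $(a, b)$ of self-adjoint elements of $\M$ is \emph{critical at $\rho$} if $a = \phi(T_\rho(b))$ and $b = \psi(T_\rho(a))$ for some $C^1$ functions $\phi, \psi: \bR \to \bR$ with strictly positive derivatives.
\end{defn}

\begin{lem}\label{Existence}
Let $\alpha, \beta \in (0, 1)$. If $\Sigma_\rho(\alpha, \beta) > \Lambda_\rho(\alpha, \beta)$, then for some $n$ there is a pair $(a, b) \in \K_\alpha \times \K_\beta$ which is critical at $\rho$ and satisfies $\tau(aT_\rho(b)) > \Lambda_\rho(\alpha, \beta)$.
\end{lem}

\begin{proof}
Choose $n$ for which \eqref{Borell} fails. Let $g(t) = -t\log t - (1 - t)\log(1 - t)$, and for $\varepsilon > 0$ consider
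\[\tau(aT_\rho(b)) + \varepsilon\tau(g(a)) + \varepsilon\tau(g(b))\]
on $\K_\alpha \times \K_\beta$, which is weakly compact in $L^2 \oplus L^2$. The first term is weakly continuous because $P_\rho$ is compact. The other two are concave and norm continuous, hence weakly upper semicontinuous. Thus a maximizer $(a, b)$ exists. As $g$ is bounded, $\tau(aT_\rho(b)) > \Lambda_\rho(\alpha, \beta)$ if $\varepsilon$ is small.

Let $\phi(t) = (1 + e^{-(t - c)/\varepsilon})^{-1}$, with $c$ chosen so that $a' = \phi(T_\rho(b))$ has trace $\alpha$. Then $\varepsilon g'(a') = c - T_\rho(b)$. Integrating $g(s) \leq g(t) + g'(t)(s - t) - 2(s - t)^2$ against the measure $\nu$ of the pair $(a, a')$ gives
\[\tau(aT_\rho(b)) + \varepsilon\tau(g(a)) \leq \tau(a'T_\rho(b)) + \varepsilon\tau(g(a')) - 2\varepsilon\|a - a'\|_2^2.\]
Hence $a = a'$. The same argument applies to $b$.
\end{proof}

The functions $\phi$ and $\psi$ above become arbitrarily steep as $\varepsilon \to 0$, so we need estimates that do not depend on them. The following lemma provides these. Its bound is proportional to $\tau(p)$, however small $p$ may be.

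\begin{lem}\label{Localization}
Let $p \in \M$ be a projection such that $\|(S_1 - s_0)p\| \leq \eta \leq 1$ for some $s_0 \in \bR$. Then
\[\|(p - \bE(p))_k\|_2 \leq 4(k + 1)^5\eta^{1/4}\tau(p)\]
for all $k \geq 0$.
\end{lem}

\begin{proof}
We must bound $|\tau(px)|$, where $\|x\|_2 = 1$ and $x$ is a combination of the $W(w)$ with $|w| = k$ and $w \neq 1^k$. Removing the initial and final runs of the letter $1$ from each word gives
\[x = \sum_{i + j < k}U_i(S_1)y_{i, j}U_j(S_1),\]
where $\|y_{i, j}\|_2 \leq 1$ and $y_{i, j}$ involves only words of length $k - i - j$ that neither begin nor end with $1$.

Let $\Pi$ be the projection onto the span of the non-empty words that do not begin with $1$. Then $\Pi^\perp y_{i, j}\Pi^\perp = 0$ by \eqref{Wick}. If $q \in W^*(S_1)$ is a projection, then $\Pi q\Pi = \tau(q)\Pi$, and therefore $\|qy_{i, j}q\| \leq 2\tau(q)^{1/2}\|y_{i, j}\|$. By \eqref{Haagerup},
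\[\|qxq\| \leq 2(k + 1)^5\tau(q)^{1/2}.\]
Take for $q$ the spectral projection of $S_1$ for $[s_0 - \sqrt{\eta}, s_0 + \sqrt{\eta}]$. Then $\tau(q) \leq \sqrt{\eta}$ and $\|(1 - q)p\| \leq \sqrt{\eta}$, so
\[|\tau(px)| \leq \tau(p)\|pxp\| \leq \tau(p)\left(\|qxq\| + 2\sqrt{\eta}\,\|x\|\right) \leq 4(k + 1)^5\eta^{1/4}\tau(p). \qedhere\]
\end{proof}

\subsection{Flat critical pairs}

\begin{defn}\label{Flat}
Let $\theta, \delta > 0$. A self-adjoint $b \in \M$ is \emph{$(\theta, \delta)$-flat at $\rho$} if there is a number $m > 0$ such that
\begin{enumerate}[$\qquad(1)$]
\item $\|b_k\|_2 \leq (k + 1)m$ for all $k \geq 1$,
\item $\|T_\rho(b) - \bE(T_\rho(b))\| \leq \delta\rho m$, and
\item $\bE(T_\rho(b)) = f(S_1)$, where $f' \geq \theta\rho m$ on $[-2, 2]$.
\end{enumerate}
\end{defn}

Note that $f = \sum_k\rho^k\,\widehat{b}(1^k)U_k$ is automatically $C^1$, since $|U_k'| \leq (k + 1)^3$ on $[-2, 2]$.

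\begin{thm}\label{Rigidity}
For every $\rho_1 < 1$ and $\theta > 0$ there is a $\delta > 0$, independent of $n$, with the following property. If $0 < \rho \leq \rho_1$, $(a, b)$ is critical at $\rho$, and both $a$ and $b$ are $(\theta, \delta)$-flat at $\rho$, then $a, b \in W^*(S(h_0))$ for some unit vector $h_0$.
\end{thm}

\begin{proof}
Below, $C$ denotes constants depending only on $\rho_1$ and $\theta$. We assume $\delta \leq \min(1, \theta/2)$, and we let $m$ and $f$ be associated with $b$ as in Definition \ref{Flat}. Put $F = T_\rho(b)$ and $G = T_\rho(a)$. On $\HS(\F)$, consider the positive operators
\[\cP(K) = P_\rho KP_\rho, \quad \G_F = \Delta\phi(F \otimes 1, 1 \otimes F), \qand \G_G = \Delta\psi(G \otimes 1, 1 \otimes G).\]
Let $g_F = (\tau \otimes \tau)(\G_F)$ and $g_G = (\tau \otimes \tau)(\G_G)$, and define positive compact operators
\[A = g_F^{-1}\cP^{1/2}\G_F\cP^{1/2} \qand B = g_G^{-1}\cP^{1/2}\G_G\cP^{1/2}.\]
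Let $\xi_h = P_\rho^{1/2}(\partial_hb)P_\rho^{1/2}$ and $\zeta_h = P_\rho^{1/2}(\partial_ha)P_\rho^{1/2}$. These are Hilbert--Schmidt by \eqref{Entries}, and
\[\|\xi_{e_1}\|_\HS^2 \leq \sum_{k \geq 1}k\rho^{k - 1}\|b_k\|_2^2 \leq Cm^2.\]
Differentiating $a = \phi(F)$ and $b = \psi(G)$ by means of \eqref{Energy} and \eqref{Chain} gives $\zeta_h = \rho g_FA\xi_h$ and $\xi_h = \rho g_GB\zeta_h$. Therefore
\begin{equation}\label{Eigen}
BA\xi_h = \mu\xi_h \quad\text{for all } h \in \bR^n, \quad\text{where } \mu = (\rho^2g_Fg_G)^{-1}.
\end{equation}
We will show that the eigenvalue $\mu$ is simple.

\emph{Step 1: comparison with commutative weights.} Write $(\bE \otimes \bE)(\G_F) = g_Fw_F(S_1 \otimes 1, 1 \otimes S_1)$, where $w_F$ is a bounded probability density for $\sigma \otimes \sigma$, and define $w_G$ similarly. Let $\overline{A} = \cP^{1/2}w_F\cP^{1/2}$ and $\overline{B} = \cP^{1/2}w_G\cP^{1/2}$.

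Let $p$ be a spectral projection of $F$ for an interval of length at most $\delta\rho m$, and let $t$ be a point of that interval. Then $\|(f(S_1) - t)p\| \leq 2\delta\rho m$. If $s_0$ minimizes $|f - t|$ on $[-2, 2]$, then $|f(s) - t| \geq \theta\rho m|s - s_0|$, so $\|(S_1 - s_0)p\| \leq 2\delta/\theta$. By Lemma \ref{Localization} and \eqref{Smoothing},
\[\|P_\rho^{1/2}(p - \bE(p))P_\rho^{1/2}\| \leq C\delta^{1/4}\tau(p).\]
By \eqref{Haagerup} and \eqref{Smoothing}, both $P_\rho^{1/2}pP_\rho^{1/2}$ and $P_\rho^{1/2}\bE(p)P_\rho^{1/2}$ have norm at most $C\tau(p)$. Now $\G_F$ is a norm limit of sums $\sum c_{i, j}p_i \otimes p_j$, where $c_{i, j} \geq 0$ and the $p_i$ are projections of this kind, and $\sum c_{i, j}\tau(p_i)\tau(p_j) \to g_F$. The same holds for $\G_G$. Hence $A$, $B$, $\overline{A}$, and $\overline{B}$ have norm at most $C$, and
\begin{equation}\label{Close}
\|A - \overline{A}\| + \|B - \overline{B}\| \leq C\delta^{1/4}.
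\end{equation}

\emph{Step 2: a spectral gap.} Let $\F_0$ be the span of the words, including the empty one, that do not begin with $1$. The unitary $e_{1^ju} \mapsto U_j \otimes e_u$ identifies $\F$ with $L^2(\sigma) \otimes \F_0$ and turns $S_1$ into multiplication by the coordinate. Thus $\HS(\F) = L^2(\sigma \otimes \sigma) \otimes \HS(\F_0)$ and $\cP = \cP_0 \otimes D$. Here $\cP_0 = T_\rho \otimes T_\rho$, the operator $D$ fixes the vacuum projection $\omega$, and $0 \leq D \leq \rho$ on $\omega^\perp$. Accordingly,
\[\overline{A} = \cP_0^{1/2}w_F\cP_0^{1/2} \otimes D \qand \overline{B} = \cP_0^{1/2}w_G\cP_0^{1/2} \otimes D.\]
The non-zero eigenvalues of $\overline{A}^{1/2}\overline{B}\,\overline{A}^{1/2}$ are therefore those of $Q \otimes D^2$, where $Q = \cP_0w_G\cP_0w_F$.

By Lemma \ref{OneVariable}, $Q$ is an integral operator for the probability measure $w_F\,d(\sigma \otimes \sigma)$ whose kernel lies between $k_- = m_{\rho_1}^4$ and $k_+ = M_{\rho_1}^4$. By the theorems of Jentzsch and Hopf \cite{H1963}, such an operator has a simple eigenvalue $\lambda \geq k_-$ with a positive eigenfunction $u_0$, and all its other eigenvalues have modulus at most $\lambda(k_+ - k_-)/(k_+ + k_-)$. Thus the second eigenvalue of $\overline{A}^{1/2}\overline{B}\,\overline{A}^{1/2}$, counted with multiplicity, is at most $\lambda - \gamma$, where $\gamma > 0$ depends only on $\rho_1$. Since $\|A^{1/2} - \overline{A}^{1/2}\| \leq \|A - \overline{A}\|^{1/2}$, it follows from \eqref{Close} and the min-max principle that the second eigenvalue of $A^{1/2}BA^{1/2}$ is at most $\lambda - \gamma + C\delta^{1/8}$.

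\emph{Step 3: the position of $\mu$.} Let $u = w_Fu_0$, normalized to have integral one, and let $v = \cP_0^{1/2}u \otimes \omega$. Then $\overline{A}\,\overline{B}v = \lambda v$ and $\|v\|^2 = \langle\cP_0u, u\rangle \leq M_{\rho_1}^2$. By \eqref{Entries} and the identity $\Delta U_k = \sum_{i + j = k - 1}U_i \otimes U_j$, the component of $\cP^{1/2}\xi_{e_1} = \rho^{-1}\partial_1F$ in $L^2(\sigma \otimes \sigma) \otimes \omega$ is $\rho^{-1}\Delta f$. Hence
\[\langle\xi_{e_1}, v\rangle = \rho^{-1}\int u\,\Delta f\,d(\sigma \otimes \sigma) \geq \theta m.\]
On the other hand, \eqref{Eigen} gives $(\mu - \lambda)\langle\xi_{e_1}, v\rangle = \langle(BA - \overline{B}\,\overline{A})\xi_{e_1}, v\rangle$. Thus $|\mu - \lambda| \leq C\delta^{1/4}$.

For small $\delta$, Steps 2 and 3 show that $\mu$ exceeds the second eigenvalue of $A^{1/2}BA^{1/2}$. Since $A^{1/2}$ maps $\ker(BA - \mu)$ injectively into $\ker(A^{1/2}BA^{1/2} - \mu)$, the former space is spanned by $\xi_{e_1}$. The operators $\xi_h$ are self-adjoint, so the real-linear map $h \mapsto \xi_h$ has rank one. Let $h_0$ be a unit vector orthogonal to its kernel. For $h \perp h_0$ we have $\xi_h = 0$ and $\zeta_h = \rho g_FA\xi_h = 0$, so $\partial_ha = \partial_hb = 0$. Applying \eqref{Entries} in an orthonormal basis containing $h_0$ shows that $a, b \in W^*(S(h_0))$.
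\end{proof}

\section{Borell's inequality for bi-free Gaussian families}\label{sec:Borell}

In this section, we show that in two regimes any pair which beats the half-spaces must be flat. This yields our first main result.

\begin{thm}\label{Exact}
The following assertions hold.
\begin{enumerate}[$\qquad(1)$]
\item There is a universal $\rho_0 > 0$ such that $\Sigma_\rho(\alpha, \beta) = \Lambda_\rho(\alpha, \beta)$ for all $0 < \rho \leq \rho_0$ and all $\alpha, \beta \in [0, 1]$.
\item For every $\rho \in (0, 1)$ there is an $\alpha_0 > 0$ such that $\Sigma_\rho(\alpha, \beta) = \Lambda_\rho(\alpha, \beta)$ for all $\alpha, \beta \in [0, \alpha_0]$.
\end{enumerate}
\end{thm}

\begin{proof}
The equality is trivial if $\alpha$ or $\beta$ is $0$ or $1$. If it fails, Lemma \ref{Existence} provides a critical pair $(a, b) \in \K_\alpha \times \K_\beta$ with
\begin{equation}\label{Beats}
\sum_{k \geq 1}\rho^k\tau(a_kb_k) > \sum_{k \geq 1}\rho^k\gamma_k(\alpha)\gamma_k(\beta).
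\end{equation}
By Lemma \ref{OneVariable}, this pair does not lie in any $W^*(S(h))$. In each regime we contradict Theorem \ref{Rigidity} by showing that $a$ and $b$ are flat after a rotation of $\bR^n$. We regard $a_1$ and $b_1$ as vectors in $\bR^n$.

For $(1)$, assume $\rho \leq 1/2$, and put $\alpha' = \min(\alpha, 1 - \alpha)$ and $\beta' = \min(\beta, 1 - \beta)$. Applying \eqref{Haagerup} to $a$ and to $1 - a$ gives $\|a_k\|_2 \leq (k + 1)\alpha'$ for $k \geq 1$, and the same bound holds for $|\gamma_k(\alpha)|$. For a unit vector $h$ and the endpoint $c$ defining $\chi_\alpha$, we have
\[\tau(aS(h)) \leq \tau((S(h) - c)_+) + c\alpha = \gamma_1(\alpha),\]
so $\|a_1\|_2 \leq \gamma_1(\alpha)$. The function $\gamma_1$ is concave, vanishes at $0$ and $1$, and equals $4/(3\pi)$ at $1/2$. Thus $\gamma_1(\alpha) \geq 4\alpha'/5$. The same statements hold for $b$.

It now follows from \eqref{Beats} that $a_1/\gamma_1(\alpha)$ and $b_1/\gamma_1(\beta)$ are vectors in the unit ball with inner product at least $1 - C\rho$, where $C$ is universal. After a rotation, both are within $C\sqrt{\rho}$ of $e_1$. If $\bE(T_\rho(b)) = f(S_1)$, then summing the terms with $k \geq 2$ by means of \eqref{Haagerup} gives
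\[\|T_\rho(b) - f(S_1)\| \leq C\rho^{3/2}\beta' \qand f' \geq \rho\beta'\left(\tfrac{4}{5} - C\sqrt{\rho}\right).\]
Hence, for small $\rho$, the element $b$ is $(1/2, C\sqrt{\rho})$-flat with $m = \beta'$, and similarly for $a$. This contradicts Theorem \ref{Rigidity} with $\rho_1 = \theta = 1/2$ once $\rho$ is below a universal constant.

For $(2)$, fix $\rho$ and suppose there is a sequence of pairs as above, with varying $n$, along which $\alpha, \beta \to 0$. Put $x = a/\alpha$ and $y = b/\beta$, so that $\|x_k\|_2, \|y_k\|_2 \leq k + 1$. Since $\gamma_k(\alpha)/\alpha \to U_k(2) = k + 1$, \eqref{Beats} gives
\[\liminf\sum_{k \geq 1}\rho^k\tau(x_ky_k) \geq \sum_{k \geq 1}\rho^k(k + 1)^2.\]
Each term on the left is at most the corresponding term on the right, so $\langle x_1, y_1\rangle \to 4$. After rotations, $\|x_1 - 2e_1\|_2 \to 0$ and $\|y_1 - 2e_1\|_2 \to 0$.

The probability measures $\bE(y)\,d\sigma$ on $[-2, 2]$ have means tending to $2$, so they converge to the point mass at $2$. Thus $\widehat{y}(1^k) \to k + 1$, and the bound $\|y_k\|_2 \leq k + 1$ forces $\|(y - \bE(y))_k\|_2 \to 0$ for each $k$. By \eqref{Haagerup} and dominated convergence, $\|T_\rho(y) - \bE(T_\rho(y))\| \to 0$, and $\bE(T_\rho(y))$ converges in $C^1[-2, 2]$ to
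\[\sum_{k \geq 0}(k + 1)\rho^kU_k(s) = \frac{1 - \rho^2}{(1 - \rho s + \rho^2)^2}.\]
The derivative of this function is at least $2\theta\rho$, where $\theta = (1 - \rho)/(1 + \rho)^5$. Hence, for every $\delta > 0$, the elements $b$ are eventually $(\theta, \delta)$-flat with $m = \beta$, and similarly for $a$. This again contradicts Theorem \ref{Rigidity}.
\end{proof}

\section{A determinant formula for the trace}\label{sec:det}

For $\rho$ near $1$, one must show that a smooth element cannot be close to a non-trivial projection. In this section, we obtain the required obstruction by comparing the representations $x \mapsto x$ and $x \mapsto \pi(x)$. This is in the spirit of Connes' Fredholm module proof \cite{C1985} of the theorem of Pimsner and Voiculescu that the reduced $C^*$-algebra of a free group has no non-trivial projections, with a determinant in place of the index.

\begin{lem}\label{Cubic}
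If $x, y, z \in \M$ and $H(x), H(y), H(z) \in \HS(\F)$, then $\Tr(H(x)H(y)H(z)) = \tau(xyz)$.
\end{lem}

\begin{proof}
Suppose first that $x = W(w_1)$, $y = W(w_2)$, and $z = W(w_3)$. By \eqref{Entries}, the left-hand side counts the factorizations $w_j = u_jv_j$ with $u_2 = \overline{v_1}$, $u_3 = \overline{v_2}$, and $u_1 = \overline{v_3}$. The right-hand side is $\langle W(w_2)e_{w_3}, e_{\overline{w_1}}\rangle$, which counts the same factorizations by \eqref{Wick}.

In general, the series $T_\rho(x) = \sum_k\rho^kx_k$ converges in norm, and its image under $H$ converges in $\HS(\F)$. Thus the identity holds for $T_\rho(x)$, $T_\rho(y)$, and $T_\rho(z)$. As $\rho \to 1$, we have $T_\rho(x) \to x$ in $L^2$ with bounded operator norms, and $H(T_\rho(x)) = P_\rho H(x)P_\rho \to H(x)$ in $\HS(\F)$. The result follows.
\end{proof}

\begin{prop}\label{Determinant}
Let $z \in \M$ be self-adjoint with $H(z) \in \HS(\F)$. Then $V = e^{iz}e^{-i\pi(z)}$ lies in $1 + \HS(\F)$, and its eigenvalues $e^{it_j}$, with $t_j \in (-\pi, \pi]$, satisfy
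\[\tau(z - \sin z) \equiv \sum_j(t_j - \sin t_j) \pmod{2\pi}.\]
Consequently,
\begin{equation}\label{Obstruction}
\dist\left(\tau(z - \sin z), 2\pi\bZ\right) \leq \|H(e^{iz} - 1)\|_\HS^3.
\end{equation}
\end{prop}

\begin{proof}
Let $V_s = e^{isz}e^{-is\pi(z)}$ for $s \in [0, 1]$. Since $V_s' = ie^{isz}H(z)e^{-is\pi(z)}$, this is a $C^1$ path of unitaries in $1 + \HS(\F)$. As $\pi$ is a homomorphism,
\[H_s := H(e^{isz} - 1) = e^{isz} - e^{is\pi(z)} = (V_s - 1)e^{is\pi(z)}.\]
In particular $H_s \in \HS(\F)$, and
\[V_s^*V_s' = ie^{is\pi(z)}H(z)e^{-is\pi(z)} \qand |V_s - 1|^2 = e^{is\pi(z)}H_s^*H_se^{-is\pi(z)}.\]

Let $\Phi(w) = w\exp(-(w - w^{-1})/2)$. Then $\Phi'(w)/\Phi(w) = -(w - 1)^2/(2w^2)$, which equals $|w - 1|^2\overline{w}/2$ on the unit circle. Moreover, $\Phi(w) = 1 + (w - 1)^3\Psi(w)$ with $\Psi$ holomorphic on $\bC \setminus \{0\}$. Hence $\Phi(V_s) - 1$ is a $C^1$ path of trace class operators, and the Fredholm determinant $d(s) = \det\Phi(V_s)$ is defined. Expand $\Psi$ in its Laurent series and differentiate $\Phi(V_s)$. Every term contains $V_s'$ and two factors $V_s - 1$, so we may use cyclicity of the trace. Together with Lemma \ref{Cubic}, this gives
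\[\frac{d'(s)}{d(s)} = \frac{1}{2}\Tr\left(|V_s - 1|^2V_s^*V_s'\right) = \frac{i}{2}\Tr(H_s^*H_sH(z)) = \frac{i}{2}\tau\left(|e^{isz} - 1|^2z\right) = i\tau(z - z\cos(sz)).\]
Thus $d(1) = \exp(i\tau(z - \sin z))$. On the other hand, $d(1) = \prod_j\Phi(e^{it_j}) = \exp(i\sum_j(t_j - \sin t_j))$, which proves the congruence.

Finally, $|t - \sin t| \leq |t|^3/6 \leq |e^{it} - 1|^3$ for $|t| \leq \pi$, and $\sum_j|e^{it_j} - 1|^3 \leq \|V - 1\|_\HS^3 = \|H_1\|_\HS^3$.
\end{proof}

\section{Noise stability at arbitrary correlation}\label{sec:all}

In this section, we prove \eqref{SlowBorell}. The letters $c$ and $C$ denote positive universal constants. For $a \in \K_\alpha$ and $t > 0$, the \emph{noise sensitivity} of $a$ is
\[N_t(a) = \alpha - \tau(aT_{e^{-t}}(a)) = \tau(a - a^2) + \sum_{k \geq 1}(1 - e^{-tk})\|a_k\|_2^2.\]
It is increasing in $t$, and $N_t(1 - a) = N_t(a)$.

\subsection{The least possible noise sensitivity}

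We begin with a free version of the reverse Poincar\'e inequality of Gaussian analysis (cf.\ \cite{BL1996}).

\begin{lem}\label{Gradient}
If $a \in \M$ is a contraction and $p \in \M$ is a projection, then
\[\sum_i\|p\,\partial_iT_{e^{-s}}(a)\|_\HS^2 \leq \frac{\tau(p)}{2s}\]
for all $s > 0$.
\end{lem}

\begin{proof}
Let $\rho = e^{-s}$. Adjoin new letters $1', \dots, n'$, and let $\widetilde{a}$ be the image of $a$ under the homomorphism $S_i \mapsto \rho S_i + \sqrt{1 - \rho^2}\,S_{i'}$. For each $i$, the closed span of the vectors $e_{ui'v}$, where $u$ and $v$ are words in the old letters, reduces $\M$. It is isomorphic to $\HS(\F)$ as a left $\M$-module, with $e_{ui'v}$ corresponding to the rank one operator $e_{\overline{v}} \mapsto e_u$. By \eqref{Entries}, the component of $\widetilde{a}\Omega$ in this subspace is $\sqrt{1 - \rho^2}\,P_\rho(\partial_ia)P_\rho$. Hence
\[(1 - \rho^2)\sum_i\|pP_\rho(\partial_ia)P_\rho\|_\HS^2 \leq \|p\widetilde{a}\|_2^2 \leq \tau(p).\]
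The result follows from \eqref{Energy}, as $\rho^2/(1 - \rho^2) \leq 1/(2s)$.
\end{proof}

The next lemma shows that a definite amount of sensitivity is present at each scale.

\begin{lem}\label{EachScale}
If $0 < \alpha \leq 1/2$, $a \in \K_\alpha$, and $0 < s \leq \alpha^{1/3}$, then
\[R(s) := \tau(a - a^2) + \|a - T_{e^{-s}}(a)\|_2^2 \geq c\alpha^{2/3}s.\]
\end{lem}

\begin{proof}
Since $\alpha \geq \alpha^{2/3}s$, we may assume that $R = R(s) \leq \alpha/72$. Let $v = T_{e^{-s}}(a) \in \K_\alpha$, and let $p$ and $q$ be its spectral projections for $[1/4, 3/4]$ and $(3/4, 1]$ respectively. The function $d(x) = \min(x, 1 - x)$ is $1$-Lipschitz and satisfies $d(x)^2 \leq x - x^2$ on $[0, 1]$. Hence $\|d(v)\|_2^2 \leq 2R$, and
\[\tau(p) \leq 32R \leq 2/9.\]
Next, $\|v\|_2 \geq \sqrt{\alpha - R} - \sqrt{R} \geq \sqrt{\alpha/2}$. Since $x \leq 3d(x)$ on $[0, 3/4]$, we also have $\|v\|_2^2 \leq \tau(q) + 18R$. Together with Markov's inequality, this gives
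\[\alpha/4 \leq \tau(q) \leq 4\alpha/3 \leq 2/3.\]

Fix a smooth function $g: [0, 1] \to [0, 2\pi]$ equal to $0$ on $[0, 1/4]$ and to $2\pi$ on $[3/4, 1]$, and let $z = g(v)$. Then $H(z) \in \HS(\F)$ by \eqref{Energy} and \eqref{Chain}. Moreover $q \leq (z - \sin z)/(2\pi) \leq p + q$, so $\tau(z - \sin z)/(2\pi)$ lies in $[\alpha/4, 8/9]$. By \eqref{Obstruction},
\[\|H(e^{iz} - 1)\|_\HS^2 \geq c\alpha^{2/3}.\]

The function $f = e^{ig} - 1$ vanishes outside $J = [1/4, 3/4]$, so $|\Delta f(x, y)|^2 \leq C(1_J(x) + 1_J(y))$. Since $\partial_iv$ is self-adjoint, \eqref{Energy}, \eqref{Chain}, and Lemma \ref{Gradient} give
\[\|H(e^{iz} - 1)\|_\HS^2 \leq 4\tau(p) + C\sum_i\|p\,\partial_iv\|_\HS^2 \leq \frac{C\tau(p)}{s} \leq \frac{CR}{s}.\]
Comparing the last two displays completes the proof.
\end{proof}

\begin{thm}\label{Sensitivity}
If $0 < \alpha \leq 1/2$ and $0 < t \leq \alpha^{1/3}$, then for every $n$,
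\[c\,t\alpha^{2/3}\left(1 + \log\frac{\alpha^{1/3}}{t}\right) \leq \inf_{a \in \K_\alpha}N_t(a) \leq N_t(\chi_\alpha) \leq C\,t\alpha^{2/3}\left(1 + \log\frac{\alpha^{1/3}}{t}\right).\]
\end{thm}

\begin{proof}
Let $r = \alpha^{1/3}$, and let $s$ range over the numbers $2^jt \leq r$ with $j \geq 0$. There are at least $c(1 + \log(r/t))$ of them. Summing geometric series gives
\[\sum_s\frac{1}{s} \leq \frac{2}{t} \qand \sum_s\frac{(1 - e^{-sk})^2}{s} \leq 4\min\left(k, \frac{1}{t}\right) \leq \frac{8(1 - e^{-tk})}{t}.\]
Thus $\sum_sR(s)/s \leq 8N_t(a)/t$, and the lower bound follows from Lemma \ref{EachScale}.

In \eqref{Coefficients} we have $\vartheta \leq \pi/2$ and $\alpha = \gamma_0(\alpha)$, so $cr \leq \vartheta \leq Cr$. The second mean value theorem gives $|\gamma_k(\alpha)| \leq Cr/(k + 1)$, and \eqref{Haagerup} gives $|\gamma_k(\alpha)| \leq (k + 1)r^3$. Therefore
\[N_t(\chi_\alpha) \leq Ct\sum_{k \leq 1/r}k^3r^6 + Ct\sum_{1/r < k \leq 1/t}\frac{r^2}{k} + C\sum_{k > 1/t}\frac{r^2}{k^2} \leq Ctr^2\left(1 + \log\frac{r}{t}\right). \qedhere\]
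\end{proof}

\begin{rem}
Letting $t \to 0$ shows that $\sum_kk\|p_k\|_2^2 = \infty$ for every projection $p \neq 0, 1$ in $\M$. Thus no non-trivial projection lies in the domain of the closed free gradient, and the slowest possible rate of divergence is that of a half-space.
\end{rem}

\subsection{Borell's inequality with slowed noise}

We can now prove our second main result.

\begin{thm}\label{Slow}
There is a universal $\kappa \in (0, 1]$ such that
\[\Lambda_\rho(\alpha, \alpha) \leq \Sigma_\rho(\alpha, \alpha) \leq \Lambda_{\rho^\kappa}(\alpha, \alpha)\]
for all $\rho \in (0, 1)$ and $\alpha \in [0, 1]$.
\end{thm}

\begin{proof}
Only the second inequality needs proof. Since $P_\rho \geq 0$, the Cauchy--Schwarz inequality reduces it to the case $a = b$, that is, to
\begin{equation}\label{Goal}
N_t(a) \geq N_{\kappa t}(\chi_\alpha) \quad\text{for all } a \in \K_\alpha \text{ and } t > 0.
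\end{equation}
We may assume $0 < \alpha \leq 1/2$. Put $r = \alpha^{1/3}$ and $t_0 = -\log\rho_0$. If $t \geq t_0$, then \eqref{Goal} holds for every $\kappa \leq 1$ by Theorem \ref{Exact}. If $t \leq r$, then Theorem \ref{Sensitivity} gives $N_{\kappa t}(\chi_\alpha) \leq C\kappa(1 + \log(1/\kappa))N_t(a)$, so \eqref{Goal} holds for all $\kappa$ up to a universal constant $\kappa_0 \in (0, 1]$.

Suppose $r < t < t_0$. By \eqref{Haagerup},
\[\alpha - N_t(a) \leq \alpha^2\sum_{k \geq 0}(k + 1)^2e^{-tk} \leq C_0\alpha^2t^{-3}.\]
By \eqref{Coefficients}, $\gamma_k(\alpha) \geq 2(k + 1)\alpha/\pi$ whenever $(k + 1)\vartheta \leq \pi/2$. For $0 < s \leq 1$, summing over $k + 1 \leq \min(1/s, \pi/(2\vartheta))$ gives
\[\alpha - N_s(\chi_\alpha) \geq c_0\min(\alpha^2s^{-3}, \alpha).\]
Let $L = \max(1, C_0/c_0)^{1/3}$. If $t \geq Lr$, these two estimates imply \eqref{Goal} for $\kappa \leq \min(1/L, 1/t_0)$. If $t < Lr$ and $\kappa \leq \kappa_0/L$, then $N_t(a) \geq N_r(a) \geq N_{\kappa_0r}(\chi_\alpha) \geq N_{\kappa t}(\chi_\alpha)$. Thus $\kappa = \min(\kappa_0/L, 1/t_0)$ works in all cases.
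\end{proof}

The integrality in Proposition \ref{Determinant} is essential. The following example shows that the last two theorems do not extend to operator-valued Gaussian families such as those in \cite[Section 9]{GS2016}.

\begin{exam}\label{Amalgamation}
Tensoring with $M_2(\bC)$ gives a bi-free Gaussian family over $M_2(\bC)$ with expectation $\mathrm{id} \otimes \tau$ and noise operator $\mathrm{id} \otimes T_\rho$. Since $\tau(e^{i\lambda S_1}) = J_1(2\lambda)/\lambda$, where $J_1$ is the Bessel function, there is a $\lambda > 0$ for which $u = e^{i\lambda S_1}$ has trace zero. The projection
\[p = \frac{1}{2}\begin{pmatrix}1 & u\\ u^* & 1\end{pmatrix}\]
has expectation $\frac{1}{2}I_2$, as does the half-space $I_2 \otimes \chi_{1/2}$. By \eqref{Energy} and \eqref{Chain}, its noise sensitivity for the normalized trace is
\[\frac{1}{4}\sum_{k \geq 1}(1 - e^{-tk})\|u_k\|_2^2 \leq \frac{t}{4}\|\partial_1u\|_\HS^2 \leq \frac{\lambda^2t}{4}.\]
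That of the half-space is at least $ct\log(1/t)$. Hence $p$ is more stable than the half-space for small $t$, even after the noise is slowed by any fixed factor.
\end{exam}

\section{A bi-free Majority is Stablest theorem}\label{sec:limit}

In this section, we pass from Gaussian families to bi-free products, following the scheme of \cite{MOO2010, M2010}.

Let $I$ be a finite set. For $i \in I$, let $\mu_i$ be a probability measure on a finite set $X_i \times Y_i$. We say that $(\mu_i)_{i \in I}$ has \emph{type $(\rho, \nu)$} if every point has mass at least $\nu$ under each marginal, and
\[\left|\int f(x)g(y)\,d\mu_i(x, y)\right| \leq \rho\|f\|_2\|g\|_2\]
for all centred $f$ and $g$. The pairs $(C(X_i), C(Y_i))$ act on the left and on the right of the free product of the pointed Hilbert spaces $(L^2(\mu_i), 1)$, where they are bi-free for the vacuum state $\varphi$. Let $\A_\ell$ and $\A_r$ be the commuting $C^*$-algebras generated by the left and right faces.

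For $a \in \A_\ell$, the vector $a\Omega$ is an orthogonal sum of components indexed by the sequences $i_1 \neq \cdots \neq i_k$. The \emph{influence} $\Inf_i(a)$ is the squared norm of the sum of the components in which $i$ occurs. Let $E_\ell$ be the direct sum over $i$ of the spaces of centred real functions on $X_i$. We regard $a\Omega$ as a vector $\sum_ka^{(k)}$ in the full Fock space over the complexification of $E_\ell$. If this sum stops at $k = d$, we say that $a$ has \emph{degree at most $d$}, and we write $\widetilde{a}$ for the polynomial in semicircular variables with the same vector. The same notation applies to $\A_r$, with a space $E_r$.

The following is a variant of the invariance principle of Deya and Nourdin \cite{DN2014}. We include a proof since we need it for inhomogeneous polynomials.

\begin{lem}\label{Invariance}
Let $x \in \A_\ell$ be a self-adjoint polynomial of degree at most $d$ with $\|x\|_2 \leq 1$ and $\max_i\Inf_i(x) \leq \delta \leq 1$. Then
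\[|\varphi(x^m) - \tau(\widetilde{x}^m)| \leq C(m, d, \nu)\sqrt{\delta}\]
for all $m \geq 1$. Consequently, for fixed $d$ and $\nu$ and any continuous $f$ of polynomial growth, $\varphi(f(x)) - \tau(f(\widetilde{x})) \to 0$ uniformly as $\delta \to 0$.
\end{lem}

\begin{proof}
Choose real orthonormal bases for the centred functions on each $X_i$. Each basis has at most $1/\nu$ elements, all of norm at most $\nu^{-1/2}$. Expand the $m$ copies of $x$ in reduced words, fix the lengths of these words, and apply the free moment-cumulant formula. Only non-crossing partitions with no singletons, and with a single index $i$ on each block, contribute.

No block of such a partition meets the same word twice. Indeed, a closest pair of positions in one block and one word is not adjacent, since the word is reduced, and any position between them would belong to a closer pair. The pair partitions therefore give exactly the Wick expansion of $\tau(\widetilde{x}^m)$.

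Now fix a partition with a block $V$ of size at least three. Its cumulants are bounded in terms of $m$, $d$, and $\nu$. Fix the index $i$ on $V$, take absolute values of the coefficients, and sum over the indices on the other blocks one at a time. Each block meets at least two words, so the Cauchy--Schwarz inequality bounds the result by $C\prod_jn_j(i)$. Here $j$ runs over the words meeting $V$, and $n_j(i)$ is the $\ell^2$-norm of the coefficients of the $j$th word that carry the index $i$ at the position in $V$. We have $n_j(i)^2 \leq \delta$ and $\sum_in_j(i)^2 \leq 1$. As there are at least three factors, $\sum_i\prod_jn_j(i) \leq \sqrt{\delta}$.

The last claim follows from the method of moments, since $\|\widetilde{x}\| \leq (d + 1)^2$ by \eqref{Haagerup}.
\end{proof}

\begin{thm}\label{Majority}
For all $\rho \in (0, 1)$ and $\nu, \varepsilon > 0$, there is a $\delta > 0$ with the following property. Let $(\mu_i)_{i \in I}$ have type $(\rho, \nu)$, and let $a \in \A_\ell$ and $b \in \A_r$ be positive contractions all of whose influences are at most $\delta$. If $\alpha = \varphi(a)$ and $\beta = \varphi(b)$, then
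\[\varphi(ab) \leq \Sigma_\rho(\alpha, \beta) + \varepsilon.\]
In particular, $\varphi(ab) \leq \Lambda_\rho(\alpha, \beta) + \varepsilon$ in both regimes of Theorem \ref{Exact}, and $\varphi(ab) \leq \Lambda_{\rho^\kappa}(\alpha, \alpha) + \varepsilon$ whenever $\alpha = \beta$.
\end{thm}

\begin{proof}
Let $D: E_r \to E_\ell$ be the direct sum of the conditional expectations determined by the $\mu_i$. Then $\|D\| \leq \rho$, and the definition of the free product of Hilbert spaces gives
\[\varphi(ab) = \langle b\Omega, a\Omega\rangle = \sum_{k \geq 0}\langle D^{\otimes k}b^{(k)}, a^{(k)}\rangle.\]
Given $\eta > 0$, choose $\lambda \in (\rho, 1)$ with $\sup_k\rho^k(1 - \lambda^{2k}) \leq \eta$, and then $d$ with $\lambda^d \leq \eta$. Let $x$ and $y$ be the polynomials with vectors $\sum_{k \leq d}\lambda^ka^{(k)}$ and $\sum_{k \leq d}\lambda^kb^{(k)}$. Then
\[|\varphi(ab) - \tau(\widetilde{x}\,\Gamma(D)(\widetilde{y}))| \leq \eta.\]

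The map multiplying reduced words of length $k$ by $\lambda^k$ is a free product of unital, trace-preserving, completely positive maps. It is therefore completely positive on the reduced free product \cite{BD2001}. Hence $x$ is within $\eta$ of a positive contraction in $L^2$, and $\varphi(f(x)) \leq \eta^2$ for $f(t) = \dist(t, [0, 1])^2$. By Lemma \ref{Invariance}, $\tau(f(\widetilde{x})) \leq 4\eta^2$ if $\delta$ is small. Truncating $\widetilde{x}$ to $[0, 1]$ gives a positive contraction $a'$ with $\|a' - \widetilde{x}\|_2 \leq 2\eta$. Since reversal of words is a trace-preserving anti-automorphism, the same argument gives a positive contraction $b'$ with $\|b' - \widetilde{y}\|_2 \leq 2\eta$.

Now $\Gamma(D) = T_\rho \circ \Gamma(D/\rho)$, and $\Gamma(D/\rho)(b')$ is a positive contraction with the same trace as $b'$. Therefore
\[\varphi(ab) \leq \tau(a'\,\Gamma(D)(b')) + 5\eta \leq \Sigma_\rho(\tau(a'), \tau(b')) + 5\eta.\]
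Taking convex combinations with $0$ and $1$ shows that $\Sigma_\rho$ is $1$-Lipschitz in each variable. Hence $\varphi(ab) \leq \Sigma_\rho(\alpha, \beta) + 9\eta$, and we take $\eta = \varepsilon/9$.
\end{proof}

\begin{rem}
The bound $\Lambda_\rho(\alpha, \beta)$ is approached by majority functions. Indeed, suppose all the $\mu_i$ are equal, and that $\xi$ and $\zeta$ are centred real unit vectors with correlation $\rho$. Let
\[a = f\Big(|I|^{-1/2}\sum_i\xi_i\Big) \qand b = g\Big(|I|^{-1/2}\sum_i\zeta_i\Big),\]
where $f$ and $g$ are Lipschitz approximations to indicator functions of half-lines. The influences are $O(1/|I|)$, and the bi-free central limit theorem \cite{V2014} gives $\varphi(ab) \to \tau(f(S_1)T_\rho(g(S_1)))$ as $|I| \to \infty$.
\end{rem}

\end{document}
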